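\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZD}{ZD}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}

\title{Universality of zero-divisors in Cayley-Dickson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-divisors of the $2^n$-dimensional Cayley-Dickson algebra are
stratified by the dimensions of their annihilators. Biss, Dugger, and
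Isaksen identified the top stratum as a disjoint union of Stiefel manifolds
and asked for a description of the others. We prove that the others are
universal. Every complex affine variety defined over $\Q$, multiplied by
some Stiefel manifolds, circles, and lines, is a union of connected
components of a stratum. Up to such factors, the strata therefore realize
all finite homotopy types and all algebraic singularities defined over
number fields. This remains true in the stable range.
\end{abstract}

\maketitle

\section{Introduction}

Starting from $A_0=\R$, the formulas
\[
(a,b)(c,d)=(ac-d^*b,\ da+bc^*),\qquad (a,b)^*=(a^*,-b)
\]
define a multiplication and a conjugation on $A_n=A_{n-1}\times A_{n-1}$.
These are the Cayley-Dickson algebras. The complex numbers, the
quaternions, and the octonions are $A_1$, $A_2$, and $A_3$, and every
later algebra has zero-divisors.

Cohen \cite{Co} suggested that spaces of zero-divisors could be useful in
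homotopy theory. Biss, Dugger, and Isaksen \cite{BDI} then set out to
understand these spaces. Their plan was to sort the zero-divisors by the
sizes of their annihilators and to describe the pieces one at a time. The
first piece turned out to be very simple.

The purpose of this article is to determine how complicated the remaining
pieces can be. The answer is that, apart from a few standard factors, they
are as complicated as arbitrary complex affine varieties defined over $\Q$.

\subsection{Statement of results}
For $x$ in $A_n$, let $\Ann x=\{y\in A_n: xy=0\}$. The \dfn{strata} are
the spaces
\[
\ZD_k(A_n)=\{x\in A_n : \|x\|=1,\ \dim\Ann x=k\}.
\]
Let $V_l(\R^7)$ denote the Stiefel manifold of orthonormal $l$-frames in
$\R^7$, and let $n\geq 4$. It is shown in \cite{BDI} that $\ZD_k(A_n)$ is
non-empty exactly when $k$ is a multiple of $4$ with
$0\leq k\leq 2^n-4n+4$, and that the top stratum consists of $2^{n-4}$
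copies of $V_2(\R^7)$. Describing the lower strata is posed there as an
open problem. Here is our main result.

\begin{thm}
\label{thm:main}
Let $X$ be the space of complex solutions of a finite system of polynomial
equations with rational coefficients. There are integers $b,c,j\geq 0$
such that, for all sufficiently large $n$, some open and closed subset of
$\ZD_{2^n-4n+4-c}(A_n)$ is homeomorphic to
\[
X\times V_4(\R^7)\times V_2(\R^7)^b\times (S^1)^j\times \R^{b+j+3}.
\]
\end{thm}

All of $X$ appears here, and not only an open part of it. So the theorem
controls global topology.

\begin{cor}
\label{cor:top}
\mbox{}
\begin{enumerate}
\item
For every finite connected simplicial complex $K$, there are $b$ and $j$
such that a connected component of some stratum is homotopy equivalent to
$K\times V_4(\R^7)\times V_2(\R^7)^b\times (S^1)^j$.
\item
For every finitely presented group $G$, some component of a stratum has
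fundamental group $G\times\Z^j$ for some $j$.
\item
No algorithm can decide, given $n$ and a zero-divisor $x$ of $A_n$ with
rational coordinates, whether the component of $x/\|x\|$ in its stratum
has abelian fundamental group.
\end{enumerate}
\end{cor}

In particular, torsion of every order occurs in the homology of the strata.

Let $T^c_n$ be the union of the strata $\ZD_k(A_n)$ with
$k\geq 2^n-4n+4-c$. Biss, Christensen, Dugger, and Isaksen \cite{BCDI1}
proved that $T^c_{n+1}$ consists of two copies of $T^c_n$ when $n$ is large
compared to $c$, and they asked for the geometry of the components in this
stable range. Since $c$ does not depend on $n$ in Theorem~\ref{thm:main},
our examples are stable. We will see that the cones $\R_{>0}\cdot\ZD_k(A_n)$,
for $k>0$, and $\R_{>0}\cdot T^c_n$, for $n$ large, are complex varieties,
and that the theorem comes from an isomorphism of varieties.

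\begin{cor}
\label{cor:alg}
Let $X$ be a complex affine variety defined over a number field. There are
an integer $c$ and a smooth irreducible rational variety $F$ such that, for
all large $n$, the product $X\times F$ is a Zariski open subset of the cone
on $\ZD_{2^n-4n+4-c}(A_n)$ and of the cone on $T^c_n$. Thus every
singularity of $X$ occurs on these cones up to a smooth factor. If $X$ is
irreducible, then it is stably birational to an irreducible component of
each of them.
\end{cor}

So, as reduced complex varieties, the strata obey Murphy's law in the sense
of Vakil \cite{Va}. In general they are not manifolds, and they are not
of pure dimension.

Here is the idea of the proof. Undoing all but the first few doublings
turns a zero-divisor into a family of vectors $a_w$ in $\C^7$, one at each
vertex of a cube, together with some scalars. Suppose that the scalars
vanish and that the non-zero $a_w$ are null vectors located at even
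vertices. Then the size of the annihilator is governed by a balancing
problem: find weights on the edges such that the weighted sum of the
vectors around each odd vertex is zero. We show that in favorable cases an
element cannot leave this form without leaving its stratum. The set of
occupied vertices then acts as a program, which prescribes linear
relations among the $a_w$. Finally, we write a program for the equations
of $X$.

\subsection{Presentation of the paper}
Sections~\ref{sctn:cross} and~\ref{sctn:cube} set up the balancing problem,
and Section~\ref{sctn:rigid} proves the rigidity statement. The program is
written in Sections~\ref{sctn:plane} and~\ref{sctn:support} and analyzed in
Section~\ref{sctn:Z}. Section~\ref{sctn:univ} deduces the results above.
The proof of Theorem~\ref{thm:main} uses only a few elementary facts from
\cite{BDI}, which are stated where they are needed.

The zero-divisors of $A_4$ were classified by Moreno \cite{Mo} and
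Khalil-Yiu \cite{KY}, and their Riemannian geometry is studied in
\cite{Re}. For later work on the higher algebras see \cite{BCDI1},
\cite{BCDI2}, \cite{Zh}, and \cite{Ko}. The closest to ours is
\cite{BCDI1}, whose splitting of $A_{n+1}$ is the source of our coordinates.

Universality theorems go back to Mn\"ev \cite{Mn}, and they rest on von
Staudt's idea of doing arithmetic by means of incidences. Kapovich and
Millson \cite{KM} used this idea to realize entire affine varieties, and
Belkale and Brosnan \cite{BB} applied it to rank conditions on matrices
with prescribed zeros. In those settings one is free to choose a matroid or
a graph. The new difficulty here is that one may choose only the two
integers $n$ and $k$. The combinatorial pattern has to be enforced by the
dimension of the annihilator alone.

Throughout, varieties are reduced but need not be irreducible.

\section{The complex cross product}
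\label{sctn:cross}

This section restates some known facts about the complex structure on $A_n$
\cite{Mo}, \cite{BDI} in the language of $3$-forms.

For imaginary $x$ and $y$ in $A_n$, write $xy=-x\cdot y+x\times y$, where
$x\cdot y$ is the inner product and $x\times y$ is imaginary. Left and right
multiplication by an imaginary element are antisymmetric
\cite[Corollary 3.5]{BDI}, so the form
$\varphi(x,y,z)=(x\times y)\cdot z$ is alternating.

\begin{defn}
Let $W_n$ be the complexification of the space of imaginary elements of
$A_n$, with $\cdot$, $\times$, and $\varphi$ extended complex-multilinearly.
The \dfn{rank} $\rk x$ of an element $x$ of $W_n$ is the rank of the
alternating form $\varphi(x,-,-)$.
\end{defn}

We identify $a+\sqrt{-1}\,b$ in $W_n$ with $(a,b)$ in $A_{n+1}$. Both
components of a zero-divisor are imaginary \cite[Lemma 9.5]{BDI}, so $W_n$
contains all zero-divisors of $A_{n+1}$.

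\begin{lemma}
\label{lem:ann}
If $x$ is a non-zero element of $W_n$, then its annihilator in $A_{n+1}$
has real dimension $2^{n+1}-4-2\rk x$.
\end{lemma}

\begin{proof}
The annihilator lies in $W_n$. If $x=(a,b)$ and $y=(c,d)$ belong to $W_n$,
then their product in $A_{n+1}$ is
\[
\big(-a\cdot c-b\cdot d+a\times c-b\times d,\ \
b\cdot c-a\cdot d-a\times d-b\times c\big).
\]
This vanishes if and only if $x\times y=0$ and $\bar x\cdot y=0$ in $W_n$,
where $\bar x=a-\sqrt{-1}\,b$. The first equation defines a complex subspace
of dimension $2^n-1-\rk x$. It contains $x$, and $\bar x\cdot x\neq 0$, so
the second equation lowers the dimension by one.
\end{proof}

For $k>0$, the cone on $\ZD_k(A_{n+1})$ is therefore the subvariety of $W_n$
where the rank has a fixed value.

\begin{defn}
Let $W=W_3\cong\C^7$, and let $N$ be the set of non-zero $a$ in $W$ with
$a\cdot a=0$. For $a$ in $W$, let $\Delta(a)=\{k\in W: a\times k=0\}$.
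\end{defn}

\begin{lemma}
\label{lem:null}
\mbox{}
\begin{enumerate}
\item
The elements of $N$ have rank $4$, and the other non-zero elements of $W$
have rank $6$.
\item
If $a$ belongs to $N$ and $\varphi(b,-,-)$ restricts to zero on $\Delta(a)$,
then $a\cdot b=0$. In other words, $b$ is tangent to $N$ at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zero-divisors of $A_4$ are the non-zero pairs of orthogonal imaginary
octonions of equal length, and their annihilators have dimension $4$
\cite[Proposition 12.1 and Corollary 11.2]{BDI}. These pairs are the
elements of $N$, so (1) follows from Lemma~\ref{lem:ann}.

The octonions are alternative, so
$a\times(a\times k)=(a\cdot k)a-(a\cdot a)k$ for all $a$ and $k$ in $W$.
Polarizing gives
\[
a\times(b\times k)+b\times(a\times k)
=(a\cdot k)b+(b\cdot k)a-2(a\cdot b)k.
\]
Now take $a$ and $b$ as in (2). Since $\Delta(a)$ has dimension $3$, it
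contains a vector $k$ outside $\C a$. The first identity gives $a\cdot k=0$.
The vector $b\times k$ is orthogonal to $\Delta(a)$, so it equals
$a\times m$ for some $m$. Hence $a\times(b\times k)=(a\cdot m)a$. The second
identity now shows that $(a\cdot b)k$ lies in $\C a$, so $a\cdot b=0$.
\end{proof}

\section{Cubical coordinates}
\label{sctn:cube}

We now iterate a complexified form of the splitting in \cite{BCDI1}.

\begin{defn}
Fix $d\geq 0$. A \dfn{word} is a binary string of length $d$, and a
\dfn{node} is a binary string of length less than $d$. A string is
\dfn{even} or \dfn{odd} according to its number of $1$'s. For a word $w$,
let $w^i$ be the result of changing its $i$th letter, and let $w|i$ be the
node $w_1\cdots w_{i-1}$. The \dfn{edge} joining the \dfn{neighbors} $w$ and
$w^i$ \dfn{belongs to} the node $w|i$.
\end{defn}

Let $y=(y_v)$ be a family of complex numbers indexed by nodes, and let $a$
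and $a'$ be families of vectors in $W$ indexed by words. Put
\[
(D_ya)_w=\sum_{i=1}^d(-1)^{w_i}\,y_{w|i}\,a_{w^i},
\qquad
\langle a,a'\rangle=\sum_w a_w\cdot a'_w .
\]
The operator $D_y$ is antisymmetric with respect to $\langle-,-\rangle$.

\begin{prop}
\label{prop:coord}
There are linear coordinates $(t,a)$ on $W_{d+3}$, with $t_v\in\C$ for each
node and $a_w\in W$ for each word, in which
$2^d\varphi\big((t,a),(t',a'),(t'',a'')\big)$ equals
\[
\sum_w\varphi(a_w,a'_w,a''_w)+\langle a',D_ta''\rangle
+\langle a'',D_{t'}a\rangle+\langle a,D_{t''}a'\rangle+\psi(t,t',t'')
\]
for some alternating form $\psi$.
\end{prop}

\begin{proof}
Write an element of $W_{n+1}$ as $x=(p,t+q)$, with $p$ and $q$ in $W_n$ and
$t$ in $\C$. The doubling formula shows that $x\times x'$ equals
\[
\big(p\times p'-q\times q'+tq'-t'q,\ \
(q\cdot p'-p\cdot q')+t'p-tp'-p\times q'-q\times p'\big).
\]
In terms of $\xi=p+\sqrt{-1}\,q$ and $\eta=p-\sqrt{-1}\,q$, we get
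\begin{align*}
x\cdot x'&=\tfrac12(\xi\cdot\eta'+\eta\cdot\xi')+tt',\\
\varphi(x,x',x'')&=\tfrac12\varphi(\xi,\xi',\xi'')
+\tfrac12\varphi(\eta,\eta',\eta'')
+\frac1{2\sqrt{-1}}\sum_{\mathrm{cyc}}t\,(\xi'\cdot\eta''-\eta'\cdot\xi''),
\end{align*}
where the last sum is over cyclic permutations of $x,x',x''$.

Define coordinates inductively, starting from $W_3=W$. Attach $t$ to the
empty node, put a $0$ in front of the indices of the coordinates of $\xi$,
and put a $1$ in front of those of $\eta$. Let $\bar s$ denote the string
$s$ with every letter changed. By induction, and ignoring terms that involve
only node coordinates, we have $2^dx\cdot x'=\sum_w a_w\cdot a'_{\bar w}$ and
\[
2^d\varphi(x,x',x'')=\sum_w\varphi(a_w,a'_w,a''_w)+
\sum_{\mathrm{cyc}}\sum_v\kappa_vt_v\sum_s
\big(a'_{v0s}\cdot a''_{v1\bar s}-a'_{v1\bar s}\cdot a''_{v0s}\big)
\]
for some non-zero constants $\kappa_v$.

Now rename all strings by the Gray code
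$w\mapsto(w_1,w_1+w_2,w_2+w_3,\ldots)$, with sums taken modulo $2$. This
bijection preserves prefixes. It sends $v0s$ and $v1\bar s$ to the two ends
of an edge belonging to the image of $v$, and which end has a $0$ in the
changing position depends only on $v$. Absorb this sign and $\kappa_v$ into
$t_v$.
\end{proof}

\begin{defn}
Let $U$ be a set of even words. Let $N^U$ be the submanifold of $W_{d+3}$
consisting of the points $(0,a)$ such that $a_u\in N$ for $u\in U$ and
$a_w=0$ for $w\notin U$. We abbreviate $(0,a)$ to $a$. Let $T$ be the set of
nodes $u|i$ with $u\in U$. For $a$ in $N^U$, put
\[
Y(a)=\{y\in\C^T: D_ya=0\},
\]
where $y$ is extended by zero to the nodes outside $T$.
\end{defn}

Note that $D_ya$ vanishes at all even words, and that the nodes outside $T$
do not contribute to it.

\begin{lemma}
\label{lem:rank}
For $a$ in $N^U$, we have $\rk a=4|U|+2\big(|T|-\dim Y(a)\big)$.
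\end{lemma}

\begin{proof}
By Proposition~\ref{prop:coord}, the form $2^d\varphi(a,-,-)$ is
\[
\sum_{u\in U}\varphi(a_u,a'_u,a''_u)
+\big(\langle a'',D_{t'}a\rangle-\langle a',D_{t''}a\rangle\big).
\]
The first part involves only even words, and it has rank $4|U|$ by
Lemma~\ref{lem:null}. The second part pairs nodes with odd words, and its
rank is twice the rank of the linear map $y\mapsto D_ya$.
\end{proof}

\section{Rigidity}
\label{sctn:rigid}

The next result gives conditions under which a stratum is trapped inside
$N^U$. The stratum may be singular, so we cannot apply the implicit function
theorem to it. We apply that theorem to a weaker rank condition instead.

\begin{prop}
\label{prop:rigid}
Let $a$ belong to $N^U$, and let $o$ belong to $T$. Suppose that:
\begin{enumerate}
\item
$Y(a)$ is spanned by one vector $y$, and $y_o\neq 0$.
\item
For each odd word $w$, the vectors $a_{w^i}$ span a space of dimension at
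most $2$.
\item
For each non-empty set $B$ of odd words, the space of all $y$ in $\C^T$ such
that $y_o=0$ and $D_ya$ vanishes outside $B$ has dimension less than $2|B|$.
\end{enumerate}
Then every $x$ in $W_{d+3}$ that is close enough to $a$ and has the same
rank as $a$ belongs to $N^U$.
\end{prop}

\begin{proof}
Let $r=\rk a=4|U|+2(|T|-1)$. Let $m_x$ be the restriction of
$2^d\varphi(x,-,-)$ to the hyperplane $t_o=0$. By (1), the map
$y\mapsto D_yx$ is injective on $\{y\in\C^T:y_o=0\}$ for $x=a$, and hence
for all nearby $x$ in $N^U$. The proof of Lemma~\ref{lem:rank} then shows
that $m_x$ has rank $r$ for these $x$. By semicontinuity, $m_x$ also has
rank $r$ for every $x$ near $a$ with $\rk x=r$.

Let $K$ be the radical of $m_a$. Choose a complement of $K$ in the
hyperplane, and write
\[
m_x=\begin{bmatrix}M_1&M_2\\-M_2^{t}&M_3\end{bmatrix},\qquad
\sigma(x)=M_1+M_2M_3^{-1}M_2^{t}.
\]
The map $\sigma$ is holomorphic near $a$, and it vanishes exactly where
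$m_x$ has rank $r$. In particular it vanishes on $N^U$. Since $M_2$ is zero
at $a$, the derivative of $\sigma$ at $a$ sends $\nu$ to $m_\nu|_K$. We will
show that the kernel of this derivative is tangent to $N^U$. The implicit
function theorem then implies that $\sigma^{-1}(0)$ equals $N^U$ near $a$,
which proves the proposition.

The space $K$ contains the vectors $(0,k)$ of the following two types.
\begin{itemize}
\item
\emph{Even type:} $k$ is concentrated at one even word $u$, and
$k_u\in\Delta(a_u)$.
\item
\emph{Odd type:} $k$ vanishes at even words, and $\langle k,D_ya\rangle=0$
whenever $y_o=0$.
\end{itemize}
Suppose that $\nu=(\tau,b)$ and $m_\nu|_K=0$.

First evaluate $m_\nu$ on two vectors of even type at the same word $u$.
We find that $\varphi(b_u,-,-)$ vanishes on $\Delta(a_u)$. By
Lemma~\ref{lem:null}, $b_u$ is tangent to $N$ if $u\in U$. If $u\notin U$,
then $\Delta(a_u)=W$, so $b_u=0$.

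Next take any edge, with even end $u$ and odd end $w=u^i$. Let $k$ be of
even type at $u$. Let $k'$ be concentrated at $w$, with $k'_w$ orthogonal to
the values of $a$ at all neighbors of $w$. Then $k'$ is of odd type, and
evaluating $m_\nu$ gives $\tau_{u|i}\,k_u\cdot k'_w=0$. Here $k_u$ ranges
over a space of dimension at least $3$, and by (2) $k'_w$ ranges over a
space of dimension at least $5$. Two such subspaces of $W$ cannot be
orthogonal. Therefore $\tau=0$.

Finally, let $B$ be the set of odd words with $b_w\neq 0$, and suppose that
it is non-empty. The form $\bigoplus_{w\in B}\varphi(b_w,-,-)$ on $W^B$ has
rank at least $4|B|$. It vanishes on the projection to $W^B$ of the space of
vectors of odd type. The orthogonal complement of this projection is
$W^B\cap\{D_ya:y_o=0\}$, so by (3) the projection has codimension less than
$2|B|$. But an alternating form that vanishes on a subspace of codimension
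$h$ has rank at most $2h$. This is a contradiction, so $B$ is empty and
$\nu$ is tangent to $N^U$.
\end{proof}

\section{Plane systems}
\label{sctn:plane}

In this section we turn polynomial equations into linear relations among
null vectors. The method is a variant of von Staudt's; compare \cite{Mn} and
\cite{KM}.

\begin{defn}
A \dfn{system} $E$ consists of disjoint non-empty finite sets $P$, $Q$, and
$R$, an element $\infty$ of $R$, and subsets $E_\rho$ of $P\cup Q$ for
$\rho\in R$, whose union is $P\cup Q$. We require that $E_\infty$ consist of
two elements $q_1,q_2$ of $Q$, and that
\[
|E_\rho\cap P|\geq 2\quad\text{and}\quad|E_\rho\cap Q|\leq 1
\qquad\text{for }\rho\neq\infty.
\]
The variety $\Sol(E)$ of \dfn{solutions} consists of the families $v$ in
$N^{P\cup Q}$ such that $v_{q_1}$ and $v_{q_2}$ are linearly independent and
\[
\sum_{p\in E_\rho\cap P}v_p\ \in\ \operatorname{span}\{v_q:q\in E_\rho\cap Q\}
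\qquad\text{for }\rho\neq\infty.
\]
\end{defn}

Let $\Phi$ be the variety of linearly independent pairs $(e,f)$ in $W$ with
$e\cdot e=e\cdot f=f\cdot f=0$.

\begin{lemma}
\label{lem:system}
Let $X$ be as in Theorem~\ref{thm:main}. There are a system $E$ and an
isomorphism
\[
\Sol(E)\cong X\times\Phi\times(\C^\times)^{|Q|}
\]
under which scalar multiplication acts only on $\Phi$, in the usual way.
The vectors of each solution span a plane.
\end{lemma}

\begin{proof}
Write each equation of $X$ as an equality of two non-zero polynomials with
positive integer coefficients, and introduce a variable for each step in
evaluating them. This lets us assume that all equations have one of the forms
$x_i=1$, $x_i+x_j=x_k$, or $x_ix_j=x_k$.

We first allow signs in the conditions. All unknowns take values in $N$.
Begin with unknowns $e$, $f$, and $g$, with $e$ and $f$ independent and
$g-e-f=0$. Since $g$ is null, this says that $(e,f)\in\Phi$. For each
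variable $x_i$, take unknowns $g_i$ and $h_i$ with
\[
g_i-e\in\C f,\qquad h_i-f\in\C e,\qquad g_i+h_i\in\C g.
\]
These say that $g_i=e+x_if$ and $h_i=f+x_ie$ for a unique complex number
$x_i$. The equation $x_i=1$ becomes $g_i-g=0$, and $x_i+x_j=x_k$ becomes
$g_i+g_j-g_k-e=0$. For each equation $x_ix_j=x_k$, take one more unknown $m$
with
\[
m-e\in\C h_j,\qquad m-g_i\in\C e,\qquad m-e-h_k\in\C f.
\]
The first two conditions say that $m=(1+x_ix_j)e+x_if$, and then the third
says that $x_ix_j=x_k$. All of these vectors are automatically non-zero and
null. So the variety of solutions is $X\times\Phi$.

To obtain a system, replace each unknown $v$ by three unknowns
$v^0,v^1,v^2$, indexed by elements of $P$, and one unknown $\hat v$, indexed
by an element of $Q$. Impose
\[
v^0+v^1=0,\qquad v^1+v^2=0,\qquad v^0+v^2\in\C\hat v.
\]
Then $v^0$ and $v^2$ play the role of $v$, and $v^1$ plays the role of $-v$.
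The vector $\hat v$ is an arbitrary non-zero multiple of $v$, which
contributes a factor $\C^\times$. Rewrite each signed sum above as a sum of
distinct unknowns indexed by $P$, and replace each $\C v$ by $\C\hat v$. Let
$E_\infty$ consist of the indices of $\hat e$ and $\hat f$.
\end{proof}

\section{Construction of the support}
\label{sctn:support}

Fix a system $E$ as in Lemma~\ref{lem:system}. We will build a set $U$ whose
balancing problem reproduces $E$. The main obstacle is that many edges
belong to the same node. A weight needed for one relation therefore produces
unwanted terms elsewhere. We add extra occupied words, called sinks, to
absorb these terms.

Order the set $I=\{\bu\}\sqcup R\sqcup P\sqcup Q$ linearly so that
$\bu<R<P<Q$ and $q_1<q_2$. Subsets of $I$ are the words of a cube, which we
call the \dfn{inner cube}. We write its nodes as pairs $(S,i)$, where
$i\in I$ and $S$ is a set of elements smaller than $i$. Thus
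$u|i=(\{h\in u:h<i\},i)$.

\begin{defn}
The \dfn{live} nodes of the inner cube are
\[
(\emptyset,\bu),\qquad(\{\bu\},\rho),\qquad(\{\rho\},p)
\qquad(\rho\in R,\ p\in P).
\]
A subset $u$ of $I$ is \dfn{hidden} if $u\setminus Q=\{\rho\}$ for some
$\rho$ in $R$. A node $(S,i)$ is \dfn{hidden} if $S$ is hidden and $i\in Q$.
All remaining nodes are \dfn{dead}. An edge is live, hidden, or dead
according to its node.
\end{defn}

Both ends of a hidden edge are hidden.

\begin{defn}
A \dfn{layer} is a set of even inner words, called its \dfn{sources}. Its
\dfn{sinks} are the inner words that are joined by live edges to exactly one
source. Given subsets $F_\rho$ of $P\cup Q$ for $\rho\in R$, let $L(F)$ be
the layer with sources $\{\bu,p\}$ and $\{\rho,p\}$, for all $\rho\in R$ and
$p\in F_\rho$.
\end{defn}

Fix $p_0$ in $P$. We use the following layers.
\begin{itemize}
\item
The \dfn{main layer} $L(E)$.
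\item
For each $p\neq p_0$ in $P$, the \dfn{calibrating layer} $L(F)$ with
$F_\rho=\{p_0,p\}$ for all $\rho$.
\item
For each even inner word $u$ that is not hidden, the \dfn{probe} whose only
source is $u$.
\end{itemize}
The probes will decide which weights vanish. The calibrating layers will
normalize the non-zero weights, and the main layer will carry a solution of
$E$.

Give each of these layers $L$ a \dfn{label} $\ell(L)$. The labels are even
binary strings of a common length, any two differing in at least three
places. Fix $l\geq 0$, and let $o$ be the string of $l$ zeros.

\begin{defn}
\label{defn:U}
Let $U$ be the set of all concatenations
\[
o\,0\,u\,0\,\ell(L),\qquad o\,1\,u\,1\,\ell(L),\qquad o\,1\,w\,0\,\ell(L),
\]
where $L$ is one of the above layers, $u$ is a source of $L$, and $w$ is a
sink of $L$. These are even words of a common length $d$.
\end{defn}

Let $a$ belong to $N^U$ and let $y$ belong to $\C^T$. We now write out the
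equation $(D_ya)_w=0$ at each odd word.

Call an odd word \dfn{stray} if it does not begin with $o$ or does not end
with a label. A stray word has at most one neighbor in $U$. Call a node
\dfn{outer} if its edges change one of the first $l$ letters or a letter in
the position of the label. Changing such a letter in a word of $U$ gives a
stray word. So the stray equations say exactly that $y$ vanishes at the
outer nodes.

Apart from $y_o$, the other coordinates of $y$ are
\[
\alpha_v=y_{o0v},\qquad\beta_v=y_{o1v},\qquad
\delta_u=y_{o0u},\qquad\epsilon_u=y_{o1u},
\]
where $v$ is an inner node and $u$ is an inner word. They are shared by all
layers. Recall that coordinates outside $T$ are zero by convention.

Within one layer, write $s_u$, $s'_u$, and $z_w$ for the values of $a$ at
the three kinds of words in Definition~\ref{defn:U}, in that order. Extend
them by zero to all inner words. The equations of this layer, at the words
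with middle parts $0w0$, $0u1$, $1u0$, and $1w1$, are
\begin{align*}
y_oz_w+(D_\alpha s)_w&=0&&(w\text{ odd}),\tag{E1}\\
y_os'_u-\delta_us_u&=0&&(u\text{ even}),\tag{E2}\\
-y_os_u+(D_\beta z)_u+\epsilon_us'_u&=0&&(u\text{ even}),\tag{E3}\\
(D_\beta s')_w-\epsilon_wz_w&=0&&(w\text{ odd}).\tag{E4}
\end{align*}
Here $D_\alpha$ and $D_\beta$ are the operators of the inner cube.

\begin{lemma}
\label{lem:probe}
Suppose that $y$ satisfies the equations of all the probes. Then $\beta=0$,
and $\alpha$ vanishes at the dead nodes. If $v$ is a live node, then
$\alpha_v=0$ if and only if $y_o=0$.
\end{lemma}

\begin{proof}
We claim that every node $(S,i)$ that is not hidden equals $u|i$ for the
source $u$ of some probe. If $i\in Q$, let $u$ be whichever of $S$ and
$S\cup\{i\}$ is even. If $i\notin Q$, then one of these two sets is not
hidden, and we add an element of $Q$ to it if necessary to make it even.

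In this probe, (E1) at $u^i$ reads $y_oz_{u^i}\pm\alpha_{u|i}s_u=0$. The
vector $z_{u^i}$ is non-zero exactly when $u|i$ is live. This proves the
statements about $\alpha$.

Now suppose that $u|i$ is dead, so that $i\neq\bu$ and $u^i$ is not a sink
of the probe. Then (E4) at $u^i$ gives $\beta_{u|i}=0$. The only sink
adjacent to $(u^\bu)^i$ is $u^\bu$, so (E3) at $(u^\bu)^i$ gives
$\beta_{u^\bu|i}=0$. The nodes other than $(\emptyset,\bu)$ fall into pairs
$(S,i)$, $(S\cup\{\bu\},i)$ with $\bu\notin S$, and we have shown that
$\beta$ vanishes on each pair that contains a dead node. Every pair does.
Indeed, the second node is never hidden, and if it is live then the first is
the dead node $(\emptyset,\rho)$.

Finally, use the probe $\{\bu,p_0\}$. Its equation (E3) at $\{\rho,p_0\}$ is
\[
\beta_{(\emptyset,\bu)}z_{\{\bu,\rho,p_0\}}
-\beta_{(\emptyset,\rho)}z_{\{p_0\}}=0.
\]
Since $\{\bu,\rho,p_0\}$ is a sink, $\beta_{(\emptyset,\bu)}=0$.
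\end{proof}

\section{A family of zero-divisors}
\label{sctn:Z}

For $a$ in $N^U$, let $s_1$ and $s_2$ denote the vectors $s_{\{\infty,q_1\}}$
and $s_{\{\infty,q_2\}}$ of the main layer.

\begin{defn}
Let $Z$ be the set of all $a$ in $N^U$ such that $s_1$ and $s_2$ are
linearly independent and $Y(a)$ contains a vector with $y_o=1$.
\end{defn}

\begin{lemma}
\label{lem:count}
Every $a$ in $Z$ satisfies hypotheses (1) and (3) of
Proposition~\ref{prop:rigid}. On the other hand, if $a$ belongs to $N^U$ and
$s_1$ and $s_2$ are dependent, then $Y(a)$ contains a non-zero vector with
$y_o=0$.
\end{lemma}

\begin{proof}
Let $\alpha_0$, $\alpha_1$, and $\alpha_2$ be the values of $\alpha$ at the
hidden nodes $(\{\infty\},q_1)$, $(\{\infty\},q_2)$, and
$(\{\infty,q_1\},q_2)$. Only the main layer has hidden sources. So these
three coordinates occur in just two equations, namely (E1) of the main layer
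at $\{\infty\}$ and at $\{\infty,q_1,q_2\}$. We call these two equations
special. When all other coordinates vanish, they read
\[
\alpha_0s_1+\alpha_1s_2=0,\qquad\alpha_0s_2+\alpha_2s_1=0.\tag{S}
\]
If $s_1$ and $s_2$ are dependent, then (S) has a non-zero solution. This
proves the second statement.

Now let $a$ belong to $Z$. Divide the equations, or equivalently the odd
words, into three classes. The first class consists of the stray equations
and the equations of the probes. The third consists of the two special
equations, and the second consists of the rest. Let
$G_0=\{y\in\C^T:y_o=0\}$. Let $G_1$ be the subspace of $G_0$ cut out by the
first class, and let $G_2$ be the subspace of $G_1$ cut out by the second.

Since there is a solution with $y_o=1$, (E1) and (E2) show that all vectors
in any one probe are proportional. Therefore each equation of the first class
has rank at most $1$, as a linear map $G_0\to W$.

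On $G_1$, the outer coordinates and $\beta$ vanish, and $\alpha$ vanishes
away from the hidden nodes, by Lemma~\ref{lem:probe}. So on $G_1$ every
equation that is not special has at most one term. For (E1), this uses that
$|E_\rho\cap Q|\leq 1$ when $\rho\neq\infty$. In particular, each equation of
the second class has rank at most $1$ on $G_1$. Every node of $T$ occurs in
some equation, multiplied by a non-zero vector. It follows that $G_2$ is the
three-dimensional space with coordinates $\alpha_0,\alpha_1,\alpha_2$. On
this space, either equation of (S) leaves a line, and the two together leave
zero.

Suppose that a set $B$ contains $n_1$, $n_2$, and $n_3$ words of the three
classes. The space of $y$ in $G_0$ that satisfy all equations outside $B$
then has dimension at most
\[
n_1+n_2+
\begin{cases}0&\text{if }n_3=0,\\1&\text{if }n_3=1,\\3&\text{if }n_3=2.
\end{cases}
\]
This is less than $2|B|$ when $B$ is non-empty, which is hypothesis (3). It
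is zero when $B$ is empty, which gives hypothesis (1).
\end{proof}

Thus $Z$ is exactly the set of $a$ in $N^U$ that satisfy hypothesis (1).
This is a locally closed algebraic condition. For $a$ in $Z$, let $y(a)$ be
the element of $Y(a)$ with $y_o=1$. By Cramer's rule it is a regular function
of $a$, and it does not change when $a$ is multiplied by a scalar.

\begin{prop}
\label{prop:param}
For some $b$ and $j$ that do not depend on $l$, there is an isomorphism of
varieties
\[
Z\cong X\times\Phi\times N^b\times(\C^\times)^j
\]
under which scalar multiplication acts only on $\Phi\times N^b$, in the
usual way. Every $a$ in $Z$ satisfies hypothesis (2) of
Proposition~\ref{prop:rigid}.
\end{prop}

\begin{proof}
We solve the equations for the pair $(a,y)$, with $y_o=1$ and with $s_1$ and
$s_2$ independent. The outer coordinates vanish. By Lemma~\ref{lem:probe},
$\beta=0$, and $\alpha$ is zero at dead nodes and non-zero at live nodes.
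Given this, (E2), (E3), and (E4) say exactly that
\[
\delta_u\neq 0,\qquad s'_u=\delta_us_u,\qquad\epsilon_u=\delta_u^{-1},
\qquad\epsilon_w=0
\]
for all sources $u$ and sinks $w$. In a probe, (E1) merely expresses the
vector at each sink as a non-zero multiple of the vector at the source. So
each probe contributes one free element of $N$.

It remains to study (E1) in a main or calibrating layer $L(F)$. The live
edges at its sources are the following.
\begin{itemize}
\item
The source $\{\bu,p\}$ is joined to $\{p\}$, and to $\{\bu,\rho,p\}$ for
every $\rho$ in $R$.
\item
The source $\{\rho,p\}$ is joined to $\{\bu,\rho,p\}$, and to
$\{\rho,p',p\}$ for every $p'$ in $P$ with $p'<p$. If $p\in P$, it is also
joined to $\{\rho\}$.
\end{itemize}
Since $|F_\rho\cap P|$ is never $1$, the words reached in this way are all
sinks, except for the words $\{\rho\}$ and the words $\{\bu,\rho,p\}$ with
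$p\in F_\rho$. No sink is hidden. So (E1) at a sink again expresses $z_w$ as
a non-zero multiple of one source vector. The only other non-trivial cases of
(E1) are at the words $\{\bu,\rho,p\}$ with $p\in F_\rho$ and at hidden words.

At $\{\bu,\rho,p\}$ we get
\[
s_{\{\rho,p\}}=-\frac{\alpha_{(\{\bu\},\rho)}}{\alpha_{(\emptyset,\bu)}}\,
s_{\{\bu,p\}}.
\]
The factor does not depend on $p$. Writing $\alpha_{\rho p}$ for
$\alpha_{(\{\rho\},p)}$, the equation at $\{\rho\}$ therefore becomes
\[
\sum_{p\in F_\rho}\alpha_{\rho p}\,s_{\{\bu,p\}}=0.\tag{R}
\]
In the main layer, the two special equations reduce to (S), and they say that
$\alpha_0=\alpha_1=\alpha_2=0$. Every other equation at a hidden word with
more than one element has at most one term. Together, these equations say
exactly that $\alpha$ vanishes at all hidden nodes other than the nodes
$(\{\rho\},q)$ with $\rho\neq\infty$ and $q\in E_\rho\cap Q$.

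Put $\lambda_\rho=\alpha_{\rho p_0}$. In the calibrating layer for $p$, the
equations (R) say that there is a non-zero number $\mu_p$ such that
\[
\alpha_{\rho p}=\lambda_\rho\mu_p\ \text{ for all }\rho,\qquad
s_{\{\bu,p_0\}}=-\mu_ps_{\{\bu,p\}}.
\]
So each calibrating layer also contributes one free element of $N$.

Set $\mu_{p_0}=1$, and set $\mu_q=1$ for $q$ in $Q$. In the main layer, put
$v_p=\mu_ps_{\{\bu,p\}}$ for $p$ in $P\cup Q$. For $\rho\neq\infty$, equation
(R) becomes
\[
\lambda_\rho\sum_{p\in E_\rho\cap P}v_p+
\sum_{q\in E_\rho\cap Q}\alpha_{\rho q}v_q=0.
\]
Also, $s_1$ and $s_2$ are non-zero multiples of $v_{q_1}$ and $v_{q_2}$. So
the remaining conditions say that $v$ is a solution of $E$, and they
determine the numbers $\alpha_{\rho q}$.

We have now used all of the equations. The free data are a point of
$\Sol(E)$, an element of $N$ for each probe and each calibrating layer, and
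the non-zero numbers $\alpha_{(\emptyset,\bu)}$, $\alpha_{(\{\bu\},\rho)}$,
$\lambda_\rho$, $\mu_p$ (for $p\in P\setminus\{p_0\}$), and $\delta_u$ (for
$u$ a source of some layer). These data are regular functions of
$(a,y(a))$, and the formulas above recover $a$ from them regularly. Now apply
Lemma~\ref{lem:system}.

Finally, the vectors in each layer span a line or a plane, and the neighbors
in $U$ of any odd word all lie in one layer. This gives hypothesis (2).
\end{proof}

\begin{prop}
\label{prop:clopen}
Let $r=4|U|+2(|T|-1)$. Then $Z$ is an open and closed subset of
$\{x\in W_{d+3}:\rk x=r\}$.
\end{prop}

\begin{proof}
The elements of $Z$ have rank $r$ by Lemmas~\ref{lem:rank}
and~\ref{lem:count}.

Let $x$ have rank $r$ and be close to a point $a$ of $Z$. We have verified
the hypotheses of Proposition~\ref{prop:rigid}, so $x$ belongs to $N^U$. By
Lemma~\ref{lem:rank}, $Y(x)$ is a line. The map $y\mapsto D_ya$ is injective
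on $\{y\in\C^T:y_o=0\}$, so the same is true of $y\mapsto D_yx$. Hence $x$
satisfies hypothesis (1), and it belongs to $Z$. Thus $Z$ is open.

Now let $x$ have rank $r$ and be the limit of a sequence $a^{(m)}$ in $Z$.
Then $x$ belongs to $N^{U'}$ for some subset $U'$ of $U$, and the map
$y\mapsto D_yx$ has rank at most $|T|-1$ by semicontinuity.
Lemma~\ref{lem:rank} forces $U'=U$ and $\dim Y(x)=1$. In particular, the
vectors $a^{(m)}_u$ for $u\in U$ have non-zero limits.

We claim that the vectors $y(a^{(m)})$ are bounded. By the proof of
Proposition~\ref{prop:param}, each live $\alpha_v$ and each non-zero
$\delta_u$ or $\epsilon_u$ is, up to sign, the ratio of two proportional
vectors $a^{(m)}_u$. So these coordinates are bounded. Then (E1) at
$\{\rho\}$ in the main layer bounds $\alpha_{\rho q}$ for $\rho\neq\infty$
and $q\in E_\rho\cap Q$. All other coordinates are constant.

A convergent subsequence now gives an element of the line $Y(x)$ with
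$y_o=1$. So $x$ satisfies hypothesis (1), and it belongs to $Z$.
\end{proof}

\section{Universality of the strata}
\label{sctn:univ}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=d+4$, so that $W_{d+3}$ lies in $A_n$. By Lemma~\ref{lem:ann}, the
elements of rank $r$ are those whose annihilators have dimension
\[
2^n-8|U|-4|T|=2^n-4n+4-c,\qquad\text{where } c=8|U|+4(|T|-d)-12.
\]
Increasing $l$ by one increases $d$ and $|T|$ by one, and it does not change
$|U|$. So $c$ does not depend on $l$, and all large $n$ occur. For large $n$
the displayed dimension is positive, so the whole stratum lies in $W_{d+3}$.
By Proposition~\ref{prop:clopen}, the unit vectors of $Z$ form an open and
closed subset of $\ZD_{2^n-4n+4-c}(A_n)$.

This subset is homeomorphic to $Z/\R_{>0}$. By Proposition~\ref{prop:param},
it is therefore homeomorphic to
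$X\times\Phi_1\times N^b\times(\C^\times)^j$, where $\Phi_1$ is the part of
$\Phi$ on which $\|e\|=1$. Taking real and imaginary parts shows that
$N\cong V_2(\R^7)\times\R$. Similarly, the Hermitian-orthonormal pairs in
$\Phi$ are those for which the real and imaginary parts of $\sqrt2\,e$ and
$\sqrt2\,f$ form an orthonormal $4$-frame. The Gram-Schmidt process then
gives $\Phi_1\cong V_4(\R^7)\times\C\times\R_{>0}$. Finally,
$\C^\times\cong S^1\times\R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
Let $K$ have vertices $1,\ldots,m$. Let $X$ be the set of $z$ in $\C^m$ such
that $\sum z_i=1$ and $\prod_{i\in S}z_i=0$ for each non-face $S$ of $K$. The
straight-line homotopy from $z$ to the point with coordinates
$|z_i|/\sum_h|z_h|$ is a deformation retraction of $X$ onto $K$. So (1)
follows from Theorem~\ref{thm:main}. Part (2) follows because $V_4(\R^7)$ and
$V_2(\R^7)$ are simply connected.

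For (3), note that $K$, $E$, and $U$ can be computed from a presentation of
$G$. In Proposition~\ref{prop:param}, choose a vertex of $K$, and choose all
other parameters with coordinates in $\Q(\sqrt{-1})$. The coordinates of
Proposition~\ref{prop:coord} are defined over this field, so we obtain an
explicit zero-divisor with rational coordinates. Its component has
fundamental group $G\times\Z^j$. But by the Adian-Rabin theorem \cite{Ra}, no
algorithm decides whether a finitely presented group is abelian.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
The disjoint union of the conjugates of $X$ under the embeddings of its field
of definition is an affine variety defined over $\Q$. Apply
Propositions~\ref{prop:param} and~\ref{prop:clopen} to it, and put
$F=\Phi\times N^b\times(\C^\times)^j$. The varieties $N$ and $\Phi$ are the
frame bundles over the Grassmannians of isotropic lines and isotropic planes
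in $W$, so $F$ is smooth, irreducible, and rational. The product $X\times F$
is a union of connected components of the variety of elements of rank $r$, so
it is Zariski open there. That variety is in turn Zariski open in the variety
of non-zero elements of rank at most $r$, which is the cone on $T^c_n$.
\end{proof}

\begin{remark}
Our construction needs very large $n$, and we do not know the smallest $n$
for which a stratum is singular. It also leaves open how much of this
complexity survives when the strata are glued together. For example, does
torsion of every order occur in the homology of the full spaces of unit
zero-divisors, or of the spaces of unit pairs $(x,y)$ with $xy=0$, as $n$
varies?
\end{remark}

\end{document}
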